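\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\newtheorem*{conj}{Conjecture}
\newtheorem*{repA}{Theorem A}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{de}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\hyp}{\mathbb{H}}
\newcommand{\ch}{\mathcal{CH}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pd}{\partial}
\newcommand{\pr}[1]{\langle#1\rangle}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Vol}{Vol}

\title[CMC foliations of almost-Fuchsian manifolds]{Thurston's CMC foliation conjecture for almost-Fuchsian manifolds with small convex core}
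\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A conjecture attributed to Thurston predicts that every almost-Fuchsian manifold is foliated by closed surfaces of constant mean curvature. We prove it when the volume of the convex core is below a universal constant, and when the minimal surface has a short pants decomposition. The genus is arbitrary, and the principal curvatures may reach the critical value $1$. We deduce that such foliations also exist on an open set of quasi-Fuchsian manifolds outside the closure of the almost-Fuchsian space. The proof controls the leaves by the $H$-shifted convex hull in the thick part, and by helicoidal surfaces in the thin part. The general case of the conjecture is not settled here.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $F$ be a closed oriented surface of genus $g\ge2$. A \emph{quasi-Fuchsian manifold} is a quotient $M=\hyp^3/\Gamma\cong F\times\R$ by a convex cocompact group $\Gamma\cong\pi_1(F)$. It is \emph{almost-Fuchsian} if it contains a closed minimal surface $\Sigma$, homotopic to $F$, with principal curvatures in $(-1,1)$. It is \emph{weakly almost-Fuchsian} if the values $\pm1$ are allowed.

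We call $M$ \emph{CMC-foliated} if there is a diffeomorphism $F\times(-1,1)\to M$ sending each slice $F\times\{H\}$ to a surface of constant mean curvature (CMC) equal to $H$. Throughout, the mean curvature is the average of the principal curvatures. The following is attributed to Thurston (see \cite{CMS,HLZ}).

\begin{conj}
Every almost-Fuchsian manifold is CMC-foliated.
\end{conj}

We prove the conjecture on a region of the almost-Fuchsian space which extends all the way to its boundary. We do not prove it in full: our method needs $\Sigma$ to be nearly totally geodesic on its thick part.

\subsection{Historical background}
Uhlenbeck \cite{Uhl} showed that an almost-Fuchsian manifold contains only one closed minimal surface. The ends of any quasi-Fuchsian manifold have CMC foliations by Mazzeo--Pacard \cite{MP}, but Huang--Wang \cite{HW} gave examples with no global one. Guaraco--Lima--Vargas Pallete \cite{GLP} constructed global foliations whose leaves are minimal or have nowhere vanishing mean curvature.

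A proof of the conjecture was announced in the preprint \cite{Wan08}, but the later works \cite{CMS,HLZ} treat it as open. Choudhury--Mazzoli--Seppi \cite{CMS} proved it in a neighbourhood of the Fuchsian locus. Huang--Lin--Zhang \cite{HLZ} proved it when the second fundamental form of $\Sigma$ is small in $C^1$, with a threshold not exceeding $7\cdot10^{-6}$. These two results are the closest to ours. Both concern minimal surfaces which are nearly totally geodesic everywhere.

In Anti-de Sitter space, Trebeschi \cite{Tre} bounds the traceless shape operator of a CMC hypersurface by the width of the \emph{$H$-shifted convex hull}, the region cut out by umbilical barriers with the same mean curvature. An a priori curvature bound makes his estimate universal. This idea is our starting point. In hyperbolic space, the $H$-shifted convex hull is due to Coskunuzer \cite{Cos}, and the corresponding estimate for minimal discs to Seppi \cite{Sep}.

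\subsection{Main result}
We denote by $\pm a$, with $a\ge0$, the principal curvatures of $\Sigma$.

\begin{de}
A weakly almost-Fuchsian manifold is \emph{$\delta$-flat} if $a(p)\le\delta$ at every point $p\in\Sigma$ where the injectivity radius of $\Sigma$ is at least $\delta$.
\end{de}

\begin{thmx}\label{thm:main}
There exists a universal constant $\delta>0$ such that every $\delta$-flat weakly almost-Fuchsian manifold is CMC-foliated, with strictly stable leaves.
\end{thmx}

On the thin part nothing is required beyond $a\le1$. The constant $\delta$ does not depend on the genus. It comes from a compactness argument and is not explicit.

\subsection{Small convex cores and short pants}
The hypothesis of Theorem~\ref{thm:main} follows from conditions which involve no pointwise smallness of the curvature.

\begin{corx}\label{cor:small}
There exists a universal constant $\delta'>0$ such that a weakly almost-Fuchsian manifold $M$ of genus $g$ is CMC-foliated as soon as one of the following holds:
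\begin{enumerate}
\item the convex core of $M$ has volume at most $\delta'$;
\item $\Area(\Sigma)\ge4\pi(g-1)-\delta'$;
\item the hyperbolic metric conformal to $\Sigma$ has a pants decomposition by curves of length at most $\delta'$.
\end{enumerate}
\end{corx}

Almost-Fuchsian manifolds are parameterized by the conformal structure and the Hopf differential of $\Sigma$. Condition (3) only involves the former. Hence the conjecture holds on \emph{entire fibres} of the almost-Fuchsian space over an open subset of Teichm\"uller space. On each of these fibres $\max_\Sigma a$ takes every value in $[0,1)$.

\subsection{Beyond the almost-Fuchsian space}
Huang--Lowe \cite{HL} found quasi-Fuchsian manifolds which are not weakly almost-Fuchsian and still have a unique closed minimal surface. A CMC foliation forces such uniqueness, so the next statement strengthens theirs. It shows that the converse of the conjecture fails even after taking closures.

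\begin{corx}\label{cor:beyond}
For every $g\ge2$, there is a non-empty open set of quasi-Fuchsian manifolds of genus $g$ which are CMC-foliated and not weakly almost-Fuchsian.
\end{corx}

\subsection{Sketch of the proofs}
We grow the foliation from $\Sigma$ by the implicit function theorem. The process can only stop at a \emph{terminal leaf}, which either touches itself or has a positive Jacobi field.

Over the thick part of $M$ the $H$-shifted convex hull has small width. As in \cite{Tre}, the leaf is then nearly umbilical there. It also consists of a single sheet.

Over a Margulis tube the hull can be wide, and umbilical barriers do not control the leaf. Let $\ell+i\theta$ be the complex length of the core. We show that the leaf is very close to a CMC surface invariant under the screw motion of pitch $\theta/\ell$. Its two ends are asymptotic to two spirals, separated by a signed angle $\Psi$ which we call the \emph{aperture}. The almost-Fuchsian condition gives $|\theta|\le\ell$, and in this range of pitches positive aperture implies stability.

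This stability is not uniform: it degenerates when $\Psi\to0$ and $H$ approaches a critical value, about $0.652$. We therefore prove a quantitative version (Proposition~\ref{pro:margin}), which suffices when $\Psi/\ell$ is large. The single sheet in the thick part guarantees that it is.

\subsection{Organization of the paper}
Section~\ref{sec:prel} contains the background and the inequality $|\theta|\le\ell$. Terminal leaves are introduced in Section~\ref{sec:hull} and studied over the thick part in Section~\ref{sec:thick}. Section~\ref{sec:heli} deals with helicoidal surfaces, and Theorem~\ref{thm:main} is proved in Section~\ref{sec:thin}. The corollaries are deduced in Sections~\ref{sec:appI} and~\ref{sec:appII}.

\section{Preliminaries}\label{sec:prel}

The letters $c,C$ denote positive constants which may change from line to line. We write $f\asymp h$ for $ch\le f\le Ch$. Subsequences are not relabelled.

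\subsection{CMC surfaces}
Let $S$ be an immersed surface in a hyperbolic $3$-manifold, with unit normal $N$, shape operator $B=\nabla N$ and mean curvature $H=\frac12\operatorname{tr}B$. Thus the surface at signed distance $d$ from a plane has $H=\tanh d$. We call $S$ an \emph{$H$-surface} if $H$ is a constant in $(-1,1)$. We then set $\eps=\sqrt{1-H^2}$ and denote by $\pm a$ the eigenvalues of $B_0=B-H\,\mathrm{Id}$. The Gauss curvature and the Jacobi operator are
\begin{equation}\label{eq:KL}
K=-\eps^2-a^2,\qquad L=\Delta+2a^2-2\eps^2 .
\end{equation}
A normal variation with speed $f$ changes $H$ at the rate $-\frac12Lf$. A closed $H$-surface is \emph{stable} (resp.\ \emph{strictly stable}) if the first eigenvalue of $-L$ is non-negative (resp.\ positive).

\begin{lem}\label{lem:curv}
There are universal constants $C_j$ such that $|\nabla^jB_0|\le C_j\,\eps^{j+1}$ on every closed stable $H$-surface, for all $j\ge0$.
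\end{lem}
\begin{proof}
We use the Lawson correspondence \cite{Law}. If $g_S$ is the induced metric, the pair $(\eps^2g_S,B_0/\eps)$ satisfies the Gauss--Codazzi equations of a minimal surface in $\hyp^3$, with Jacobi operator $\eps^{-2}L$. It defines a complete stable two-sided minimal immersion of the universal cover $\wt S$. The second fundamental form of such an immersion is universally bounded \cite{Sch,RST}, and so are its derivatives by elliptic regularity. Scaling back concludes the proof.
\end{proof}

\subsection{Collars and tubes}\label{sub:collar}
Let $S$ be a closed orientable surface with curvature between two fixed negative constants. For a primitive $\gamma\in\pi_1(S)$, let $d_\gamma(x)=d_{\wt S}(x,\gamma x)$. For a small constant $\eta_0$, the \emph{collar} of $\gamma$ is the convex set $\{d_\gamma\le\eta_0\}$. We use the following standard consequences of the Margulis lemma and of comparison geometry.
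\begin{itemize}
\item A lower bound for $\inj_S$ at a point gives a lower bound on any ball of given radius around it.
\item At a point $x$ of the collar, $\inj_S(x)$ and $d_\gamma(x)$ are comparable to the length, modulo $\gamma$, of the curve through $x$ equidistant from the axis of $\gamma$.
\item If a non-trivial power of $\gamma$ moves $x$ by a small amount $d$, then $d_\gamma(x)\le Cd$.
\item The distance from the axis to the boundary of the collar diverges as $\min d_\gamma\to0$.
\end{itemize}

Around the axis of a loxodromic isometry $\gamma$ of $\hyp^3$ we use cylindrical coordinates, in which the metric is $dr^2+\cosh^2r\,dt^2+\sinh^2r\,d\phi^2$. Then $\gamma$ acts by $(t,\phi)\mapsto(t+\ell,\phi+\theta)$, where $\ell+i\theta$ is its complex length and $\theta\in(-\pi,\pi]$. If $|\theta|\le\ell\le1$, then
\begin{equation}\label{eq:disp}
\sinh\frac{d_{\hyp^3}(x,\gamma x)}2=\Big(\sinh^2\frac\ell2\,\cosh^2r+\sin^2\frac\theta2\,\sinh^2r\Big)^{1/2}\asymp\ell e^{r}.
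\end{equation}

\subsection{Weakly almost-Fuchsian manifolds}
For a quasi-Fuchsian manifold we denote by $\Lambda$ the limit set, by $\ch(\Lambda)$ its convex hull, and by $\Omega^\pm$ the components of $\pd_\infty\hyp^3\setminus\Lambda$. Embedded surfaces homotopic to $F$ carry the \emph{upward} normal, which points to the side of $\Omega^+$.

We use three known facts about weakly almost-Fuchsian manifolds.
\begin{enumerate}
\item[(AF1)] The normal exponential map $\Sigma\times\R\to M$ is a diffeomorphism, and the equidistant surfaces have principal curvatures in $[-1,1]$ \cite{Uhl,Eps}.
\item[(AF2)] $M$ contains a closed surface homotopic to $F$, not necessarily minimal, with principal curvatures in $(-1,1)$ \cite[Corollary~1.2]{NSS}.
\item[(AF3)] Fix a conformal structure on $F$ and a holomorphic quadratic differential $q\neq0$. There is $t_0>0$ such that the differentials $tq$, $t\in[0,t_0]$, are the Hopf differentials of a continuous family of weakly almost-Fuchsian manifolds, with $\max a=1$ at $t_0$ (\cite[Theorem~4.4, Corollary~4.5]{Uhl}; the last manifold is quasi-Fuchsian by \cite{NSS}).
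\end{enumerate}
The surface $\Sigma$ is strictly stable, since $a\le1$ and $a$ has zeros.

\begin{lem}\label{lem:discs}
Let $M_n$ be weakly almost-Fuchsian, and suppose that the pointed immersions $(\wt\Sigma_n,p_n)$ converge smoothly to a plane $\Pi$. Let $D^\pm$ be the open discs at infinity above and below $\Pi$. Then every closed round disc in $D^\pm$ is contained in $\Omega_n^\pm$ for large $n$.
\end{lem}
\begin{proof}
Let $D\subset D^+$ be a slightly larger closed disc. Over a large ball $U\subset\wt\Sigma_n$ centred at $p_n$, the normal exponential map extends to $U\times[0,\infty]$ and converges uniformly to that of $\Pi$. By a degree argument, the image of $U\times(0,\infty)$ eventually contains the half-space bounded by $D$. By (AF1) this half-space lies above $\wt\Sigma_n$. The case of $D^-$ is symmetric.
\end{proof}

We also recall that a curve $x(s)$ in $\hyp^3$ of curvature at most $1$ stays, for $s>0$, beyond its normal plane at $x(0)$. Indeed, in the hyperboloid model $x''$ is future causal, so $s'\mapsto\pr{x(s),x'(s')}$ decreases. It vanishes at $s'=s$, hence it is positive at $s'=0$.

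\subsection{Complex lengths}
The differential inequality in the next proof is a bound on Ahlfors' Schwarzian derivative of a curve, of the kind used in the injectivity criteria of \cite{Eps,CG}.

\begin{pro}\label{pro:twist}
In a weakly almost-Fuchsian manifold, every complex length satisfies $|\theta|\le\ell$.
\end{pro}
\begin{proof}
Lift the surface given by (AF2) to an immersion $x$ into $\hyp^3\subset\R^{3,1}$. The null vectors $\nu=x+N$ and $\bar\nu=x-N$ satisfy $\pr{\nu,\bar\nu}=-2$, $d\nu=(1+B)dx$ and $d\bar\nu=(1-B)dx$. So $\pr{d\nu,d\nu}$ is a $\Gamma$-invariant Riemannian metric, and $\pr{d\nu,d\bar\nu}\ge0$.

Given $\gamma\ne1$, take a unit speed geodesic of this metric with $\nu(s+T)=\gamma\nu(s)$. Its acceleration $\nu''$ lies in the span of $\nu$ and $\bar\nu$. Since $\pr{\nu'',\nu}=-1$ and $\pr{\nu'',\bar\nu}=-\pr{\nu',\bar\nu'}\le0$, both coefficients are non-negative. Hence $\pr{\nu'',\nu''}\le0$.

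Let $\xi,\xi^*$ be future null eigenvectors of $\gamma$, with $\gamma\xi=e^{-\ell}\xi$ and $\pr{\xi,\xi^*}=-1$. The point $[\nu]$ lies in $\Omega^+$, so we can write
\[
\nu=h\,\big(\xi^*+z+\tfrac12|z|^2\xi\big),\qquad h>0,\quad z\in\{\xi,\xi^*\}^\perp\cong\C .
\]
Unit speed means $z'=e^{i\alpha}/h$ for a real function $\alpha$. Over a period, $h$ is multiplied by $e^\ell$ and $\alpha$ changes by $\pm\theta$ modulo $2\pi$. Differentiating twice, and setting $u=h'/h$, we obtain
\[
0\ge\pr{\nu'',\nu''}=u^2+\alpha'^2-2h''/h=\alpha'^2-u^2-2u'.
\]
In particular $\sqrt h$ is convex. It is positive and tends to $0$ at $-\infty$, so $u>0$. Dividing by $u$ and integrating gives
\[
\ell=\int_0^Tu\ge\int_0^T\frac{\alpha'^2}{u}\ge\frac1\ell\Big(\int_0^T\alpha'\Big)^2\ge\frac{\theta^2}{\ell}.\qedhere
\]
\end{proof}

\section{$H$-convexity and terminal leaves}\label{sec:hull}

In this section $M$ is any quasi-Fuchsian manifold.

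\begin{de}
An \emph{$H$-leaf} is a closed stable $H$-surface homotopic to $F$ which is either embedded, with the upward normal, or a smooth immersed limit of embedded CMC surfaces of this kind.
\end{de}

\subsection{$H$-shifted convex hull}
For a round disc $D\subset\pd_\infty\hyp^3$, let $d_D$ be the signed distance from the plane spanning $\pd D$, positive on the side of $D$. Following \cite{Cos,Tre}, we set
\[
\ch_H(\Lambda)=\bigcap_{D\subset\Omega^+}\{\tanh d_D\le H\}\ \cap\bigcap_{D\subset\Omega^-}\{\tanh d_D\le-H\}.
\]

\begin{lem}\label{lem:hull}
The lift of an $H$-leaf is contained in $\ch_H(\Lambda)$. In particular, it lies within distance $\artanh|H|$ of $\ch(\Lambda)$.
\end{lem}
\begin{proof}
By continuity we may assume that the leaf $S$ is embedded and that $\overline D\subset\Omega^+$. Since $\wt S$ accumulates only on $\Lambda$, the function $d_D$ has a maximum $d$ on $\wt S$. The set $\{d_D>d\}$ lies above $\wt S$, so comparing mean curvatures at the contact point gives $\tanh d\le H$. The case of $\Omega^-$ is symmetric. For the last claim, use the support plane of $\ch(\Lambda)$ at the nearest point.
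\end{proof}

\subsection{Large mean curvature}
The next lemma is an analogue of the Kraus--Nehari bound on the Schwarzian derivative of a univalent map.

\begin{lem}\label{lem:large}
There is a universal $H_1\in(0,1)$ such that every $H$-leaf with $H\ge H_1$ is embedded and strictly stable, and its lift bounds a convex set.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:curv}, $B$ is positive definite for $H$ near $1$. The region below the lift of an embedded surface with $B>0$ is connected and locally convex, hence convex. Passing to the limit, $\wt S$ is the boundary of a convex set. So it is embedded, and its Gauss map $[x+N]$ is injective.

By \eqref{eq:KL} it remains to prove that $a<\eps$. Suppose instead that $H_n\to1$ and $a_n:=a(x_n)\ge\eps_n$ at points $x_n\in\wt S_n$. Multiply the induced metric by $a_n$. By Lemma~\ref{lem:curv}, $(\wt S_n,x_n)$ then converges to the Euclidean plane, and $B_0/(2a_n)$ converges to a parallel tensor $T$ with eigenvalues $\pm\frac12$.

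Push $\wt S_n$ along $-N$ by the distance $t$ such that $e^{-2t}=a_n$. As $1-H_n=o(a_n)$, the new position and normal have differentials
\[
\cosh t-\sinh t\,B=e^{-t}\big(1-T+o(1)\big),\qquad \cosh t\,B-\sinh t=e^{-t}\big(1+T+o(1)\big).
\]
Up to isometries, the new immersions converge to a complete flat immersion of the plane with principal curvatures $3$ and $1/3$. This is the universal cover of a tube around a geodesic, whose Gauss map is a non-injective local diffeomorphism. So the Gauss map of the $n$-th immersion is eventually non-injective. But it equals the Gauss map of $\wt S_n$, a contradiction.
\end{proof}

\subsection{Terminal leaves}
Let $\Sigma\subset M$ be an embedded strictly stable minimal surface homotopic to $F$. By the implicit function theorem it belongs to a smooth family $S_H$ of embedded strictly stable $H$-leaves. Let $[0,H^*)$ be the largest interval in $[0,1)$ on which this family exists. Its normal speed solves $Lf=-2$, so it is positive by strict stability. Hence the $S_H$ foliate a region above $\Sigma$.

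\begin{pro}\label{pro:terminal}
Either $H^*=1$ and the leaves fill the region above $\Sigma$, or $H^*<H_1$ and the leaves subconverge to an $H^*$-leaf which is not embedded or has a positive Jacobi field.
\end{pro}

In the second case we call the limit a \emph{terminal leaf}.

\begin{proof}
Suppose $H^*<1$. The leaves stay in a compact set by Lemma~\ref{lem:hull}. They have bounded curvature by Lemma~\ref{lem:curv}, and area at most $4\pi(g-1)/\eps^2$ by Gauss--Bonnet. So they subconverge to an $H^*$-leaf. If it were embedded and strictly stable, the family would extend. Therefore $H^*<H_1$, and either the limit is not embedded or its first eigenfunction is a Jacobi field.

Suppose $H^*=1$. If the leaves do not fill the region above $\Sigma$, their lifts all meet a fixed compact set. By Lemma~\ref{lem:curv} they subconverge to a horosphere. By convexity, the increasing regions below them lie in the corresponding horoball. This is absurd, because these regions contain $\wt\Sigma$.
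\end{proof}

\section{The $H$-shifted convex hull is thin over the thick part}\label{sec:thick}

Here and in Section~\ref{sec:thin} we work towards a contradiction under the following assumption.
\begin{equation}\tag{$*$}\label{eq:star}
\text{$M_n$ is $\delta_n$-flat with $\delta_n\to0$, and $S_n\subset M_n$ is a terminal leaf.}
\end{equation}
The mean curvatures $H_n$ lie in $[0,H_1]$, and we may assume $H_n\to H_\infty$. The $S_n$ have uniformly pinched negative curvature and uniform bounds on all derivatives of $B$.

\subsection{Area bounds}
The region $\mathcal U\subset\hyp^3$ below an embedded leaf $\wt S_H$ is foliated by equidistant surfaces below $\wt\Sigma$ and by CMC surfaces above it. Their unit normal field is locally Lipschitz, and by (AF1) its divergence is at most $2$. Hence, for every bounded piecewise smooth domain $U$,
\begin{equation}\label{eq:area}
\Area(\wt S_H\cap U)\le\Area(\pd U\cap\mathcal U)+2\Vol(U).
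\end{equation}
In particular $\wt S_n$ has uniformly bounded area, counted with multiplicity, in unit balls.

\begin{lem}\label{lem:sheets}
Let $x_n\in\wt S_n$ and $1\neq g_n\in\Gamma_n$ satisfy $d_{\hyp^3}(x_n,g_nx_n)\to0$. Then the primitive root $\gamma_n$ of $g_n$ satisfies $d_{\gamma_n}(x_n)\to0$ on $\wt S_n$.
\end{lem}
\begin{proof}
Fix $r_0$ so small that intrinsic and extrinsic distances are comparable on intrinsic balls of radius $2r_0$. By the area bound there is $m_0$ such that, for large $n$, the intrinsic $r_0$-balls around $x_n,g_nx_n,\dots,g_n^{m_0}x_n$ are not pairwise disjoint. So some $g_n^jx_n$ with $1\le j\le m_0$ is within intrinsic distance $2r_0$ of $x_n$. This distance then tends to $0$, and we conclude by Section~\ref{sub:collar}.
\end{proof}

\subsection{Width}
The convex core may contain points far from $\Sigma_n$. We first check that they lie in the thin part.

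\begin{lem}\label{lem:near}
Let $x_n$ be at bounded distance from $\ch(\Lambda_n)$, with $\inj_{M_n}(x_n)\ge c$. Let $p_n$ be the nearest point of $\wt\Sigma_n$. Then, up to subsequences and isometries, $(\wt\Sigma_n,p_n)$ converges to a plane and $d(x_n,p_n)$ is bounded.
\end{lem}
\begin{proof}
If $\inj_{\Sigma_n}(p_n)$ is bounded from below, then $a\to0$ on every ball of fixed radius around $p_n$, and the limit is a plane. By Lemma~\ref{lem:discs}, each normal ray at $p_n$ enters a fixed half-space disjoint from $\ch(\Lambda_n)$, almost orthogonally and after a bounded time. So $d(x_n,p_n)$ is bounded.

It remains to exclude that $p_n$ lies in the collar of a primitive $\gamma_n$ with $d_{\gamma_n}(p_n)\to0$. Use cylindrical coordinates for $\gamma_n$, and let $\ell_n\to0$ be its real length. Estimate~\eqref{eq:disp} applies by Proposition~\ref{pro:twist}.

Let $z_n$ be any boundary point of this collar of $\wt\Sigma_n$, so that $r(z_n)=\log(1/\ell_n)+O(1)$. Seen from $z_n$, the surface $\wt\Sigma_n$ converges to a plane and $\gamma_n$ to a parabolic isometry. The shortest segments from $z_n$ to the axis of $\gamma_n$ in $\wt\Sigma_n$ and to its axis in $\hyp^3$ both converge to the ray ending at the parabolic fixed point. Hence the geodesic ray of $\wt\Sigma_n$ leaving $z_n$ away from the axis starts at an angle $o(1)$ from $\pd_r$.

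This ray has curvature at most $1$ in $\hyp^3$, so it stays beyond its initial normal plane. Its endpoint $\zeta\in\Lambda_n$ is thus seen from $z_n$ at an angle at most $\pi/2+o(1)$ from $\pd_r$. The radial segment from the axis to $z_n$, followed by $[z_n,\zeta)$, is therefore a uniform quasi-geodesic, on which $r$ equals arclength up to $O(1)$.

Every point of $\Lambda_n$ not fixed by $\gamma_n$ is such an endpoint $\zeta$. The union of the axis and of all these broken rays is uniformly quasi-convex, so $\ch(\Lambda_n)$ lies in a bounded neighbourhood of it. Consequently, a point at bounded distance from $\ch(\Lambda_n)$ with $r=\log(1/\ell_n)+O(1)$ is at bounded distance from $\wt\Sigma_n$.

Now $\gamma_n$ moves $p_n$ by $o(1)$ and $x_n$ by at least $2c$. So it moves some $q_n\in[p_n,x_n]$ by exactly $c$. By \eqref{eq:disp} and convexity, the previous paragraph applies to $q_n$. However, $d(q_n,\wt\Sigma_n)=d(q_n,p_n)\ge r(q_n)-r(p_n)\to\infty$, a contradiction.
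\end{proof}

The next statement is a local and qualitative counterpart of the main estimate of \cite{Tre}.

\begin{pro}\label{pro:thick}
Let $x_n\in\wt S_n$ satisfy $\inj_{M_n}(x_n)\ge c$. Move $x_n$ to a fixed point of $\hyp^3$ by isometries. Then a subsequence of $\wt S_n$ converges smoothly on compact subsets of $\hyp^3$, with multiplicity one, to an umbilical $H_\infty$-surface.
\end{pro}
\begin{proof}
By Lemmas~\ref{lem:hull} and~\ref{lem:near}, $\wt\Sigma_n$ converges to a plane $\Pi$. Let $\mathcal P$ be the surface at signed distance $\artanh H_\infty$ from $\Pi$. By Lemma~\ref{lem:discs}, the intersection of $\ch_{H_n}(\Lambda_n)$ with any compact set lies in shrinking neighbourhoods of $\mathcal P$. By Lemmas~\ref{lem:hull} and~\ref{lem:curv}, $\wt S_n$ is there a union of graphs over $\mathcal P$, which tend to zero in $C^0$ and are bounded in every $C^j$. So they tend to zero smoothly.

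To count them, apply \eqref{eq:area} to the normal cylinder $U$ of height $2h$ centred on a disc $D\subset\mathcal P$. For large $n$ its top face lies above the embedded leaves approximating $\wt S_n$, by the proof of Lemma~\ref{lem:hull}. The total area of the graphs over $D$ is thus at most $\Area(D)+O(h)$. Taking $h$ small shows that there is only one.
\end{proof}

\section{The aperture controls the stability of helicoidal surfaces}\label{sec:heli}

In this section $k\in[0,1]$ and $H\in[0,H_1]$, and all constants are uniform in these parameters. Helicoidal minimal surfaces in $\hyp^3$ were described in \cite{Rip}. The relevance of the ratio $\theta/\ell$ to minimal surfaces near short geodesics appears in \cite{Wan09}.

\subsection{Profiles}
In cylindrical coordinates, consider the Killing field $X=\pd_t+k\pd_\phi$ and set
\[
w=|X|,\qquad y=w^2=1+(1+k^2)\sinh^2r,\qquad P=(y-1)(y+k^2).
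\]
The orbit space $Q_k$ is a plane with polar coordinates $r$ and $\psi=\phi-kt$, and metric
\[
dr^2+R^2d\psi^2,\qquad R=\frac{\sinh r\cosh r}{w}=\frac{\sqrt P}{(1+k^2)w}.
\]
All covariant derivatives of $X$ are $O(w)$. The plane $Q_k$ has bounded geometry, and the derivatives of $\log w$ are bounded.

An $X$-invariant surface is the preimage of a curve in $Q_k$, its \emph{profile}, which we parameterize by arclength $\sigma$. If $\kappa_g$ is the geodesic curvature of the profile, then
\begin{equation}\label{eq:profile}
2H=\kappa_g+\pd_N\log w,\qquad K=-w''/w .
\end{equation}

Let $\rho\in\R$ be the signed distance from the origin on the line $\{\psi\in\{0,\pi\}\}$, positive for $\psi=0$. We denote by $A(H,\rho)$ the $H$-surface whose profile crosses this line at the point $\rho$ when $\sigma=0$, with normal $N=-\pd_\rho$, and enters the half-plane $0<\psi<\pi$. The profile is symmetric under $(\sigma,\psi)\mapsto(-\sigma,-\psi)$. We write $w_0=w(0)$ and $y_0=w_0^2$.

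Per unit of $t$, the area element is $w\,d\sigma$ and the volume element is $dy\,d\psi/(2+2k^2)$. The variable $\psi$ is cyclic for $\Area-2H\Vol$, which yields the first integral
\begin{equation}\label{eq:first}
\mu:=\frac{P\psi'}{(1+k^2)w}=\beta-Hy,\qquad \beta=Hy_0+(1+k^2)\sinh\rho\cosh\rho .
\end{equation}
Note that $d\beta/d\rho=(1+k^2)(\cosh2\rho+H\sinh2\rho)\asymp y_0$. The unit speed condition reads
\[
\tfrac14y'^2=P-\mu^2=\eps^2(y-y_0)(y+by_0),\qquad b:=\frac{k^2+\beta^2}{\eps^2y_0^2}.
\]
Tubes around the axis have mean curvature of modulus greater than $1$, so $y$ is not constant. Integrating, and using \eqref{eq:KL} and \eqref{eq:profile}, we find
\begin{equation}\label{eq:W}
w=w_0W(\eps\sigma),\qquad W(s)=\sqrt{\cosh^2s+b\sinh^2s},\qquad a^2=\eps^2b\,W^{-4}.
\end{equation}
With $\alpha=1/y_0$ and $\kappa=\mu(0)/y_0$, we also have
\begin{equation}\label{eq:b}
\kappa^2+(1-k^2)\alpha+k^2\alpha^2=1,\qquad \eps^2b=1+H^2+2H\kappa-(1-k^2)\alpha .
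\end{equation}

For $\sigma>0$ the profile avoids the origin. We let $\psi(\sigma)$ be the continuous determination which lies in $(0,\pi)$ for small $\sigma$.

\begin{de}
The \emph{aperture} of $A(H,\rho)$ is $\Psi=2\lim_{\sigma\to+\infty}\psi(\sigma)$.
\end{de}

The aperture may be negative. Fix a small constant $\sigma_0>0$. From \eqref{eq:W} and $|\psi'|\le1/R$ we get
\begin{equation}\label{eq:tail}
R\asymp w,\qquad w'\ge cw,\qquad|\psi-\Psi/2|\le C/w\qquad\text{for }\sigma\ge\sigma_0/2 .
\end{equation}
So $\Psi$ is well defined and continuous in $\rho$. For $\rho\ge1$ we have $R\asymp w$ on the whole profile, hence $\Psi\to0$ as $\rho\to+\infty$.

\subsection{Variation of the aperture}
Consider the Hadamard finite part
\[
G(b)=\mathrm{f.p.}\int_1^\infty\frac{\sqrt Y\,dY}{\big((Y-1)(Y+b)\big)^{3/2}},
\]
that is, half of the integral along a contour surrounding $[1,\infty)$. With $Y=\cos^{-2}\vartheta$ and $D=1+b\cos^2\vartheta$, the integrand becomes $2\cot^2\vartheta\,D^{-3/2}d\vartheta$. Moreover
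\[
(1+b)\cot^2\vartheta\,D^{-3/2}=(D-2)D^{-3/2}-\big(\cot\vartheta\,D^{-1/2}\big)'.
\]
In terms of the complete elliptic integrals of parameter $b/(1+b)$, this gives
\[
G(b)=2(1+b)^{-3/2}(\mathbf K-2\mathbf E).
\]
Since $\mathbf K$ increases to infinity and $\mathbf E$ decreases, $G$ has a unique zero $b_*$. It is positive beyond $b_*$, while $-G$ is positive and decreasing on $[0,b_*)$. We have $b_*>1$, because $D\le2$ when $b\le1$. Numerically $\sqrt{b_*}\approx2.18$, the stability threshold for minimal helicoids found in \cite{Wan15}.

\begin{lem}\label{lem:deriv}
For $\rho\ne0$ we have $\pd\Psi/\pd\beta=(1+k^2)\,\eps^{-3}w_0^{-3}\,G(b)$.
\end{lem}
\begin{proof}
By \eqref{eq:first},
\[
\Psi=2\psi(0^+)+(1+k^2)\int_{y_0}^\infty\frac{\mu}{\sqrt{P-\mu^2}}\,\frac{\sqrt y\,dy}{P},
\]
where $\psi(0^+)\in\{0,\pi\}$ is locally constant. As $y_0>1$, we can write the integral as half of a contour integral around $[y_0,\infty)$, and differentiate with the contour fixed. The derivative of $\mu(P-\mu^2)^{-1/2}$ with respect to $\beta$ is $P(P-\mu^2)^{-3/2}$. The substitution $y=y_0Y$ concludes the proof.
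\end{proof}

\begin{lem}\label{lem:angle}
For $\sigma\ge\sigma_0$ we have $\min\{c/w_0,\Psi/2\}\le\psi(\sigma)\le\pi-c/w_0$.
\end{lem}
\begin{proof}
The profile has bounded curvature, so at time $\sigma_0$ it is at distance at least $\sigma_0/2$ from the line of symmetry. Thus $c/w_0\le\psi(\sigma_0)\le\pi-c/w_0$. Since $\mu$ is non-increasing for $\sigma>0$, the sign of $\psi'$ can only change from positive to negative. This gives the lower bound.

If $\rho\le0$, then $\mu\le0$ and the upper bound follows. If $\rho>0$, we claim that $\psi\le\pi/2$. The slope $d\psi/dy$ increases with $\mu$, and $\mu\le\mu(0)$, with equality when $H=0$. So it suffices to treat $H=0$. Then $b\le1$ by \eqref{eq:b}, so $\Psi$ decreases in $\rho$, starting from $\Psi=\pi$ at $\rho=0$. Hence $\psi\le\Psi/2\le\pi/2$.
\end{proof}

\subsection{A quantitative maximum principle}
On functions of $\sigma$, the Jacobi operator of $A(H,\rho)$ is $L_Au=u''+(w'/w)u'+2(a^2-\eps^2)u$.

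\begin{pro}\label{pro:margin}
Suppose that $A(H,\rho)$ has aperture $\Psi>0$. Let $\sigma_-\le-1$ and $\sigma_+\ge1$. If $L_Au\ge0$ on $[\sigma_-,\sigma_+]$ and $u(\sigma_\pm)\le1$, then
\[
u(\sigma)\le C\,\frac{w(\sigma)+1/\Psi}{\min\{w(\sigma_-),w(\sigma_+)\}} .
\]
\end{pro}
\begin{proof}
\emph{Step 1: the aperture bounds $G$.} We claim that
\begin{equation}\label{eq:margin}
-G(b)\ge c\,\min\{1,\Psi w_0\}.
\end{equation}
This is clear if $b\le b_1:=(1+b_*)/2$, so assume $b>b_1$.

Here the hypothesis $k\le1$ is essential. By the first identity in \eqref{eq:b}, $\kappa$ increases from $-1$ to $1$ as $\rho$ runs over $\R$. The same identity shows that $\alpha$ is a concave function of $\kappa$, since its graph is the upper boundary of a convex set. By the second identity, $b$ is then a convex function of $\kappa$. As $\rho\to-\infty$ it tends uniformly to $(1-H)/(1+H)\le1$.

It follows that our value of $\rho$ satisfies $\rho\ge-C$, and that $b$ is increasing on $[\rho,\infty)$. If $b\ge b_*$, then $\Psi$ is non-decreasing on $[\rho,\infty)$ by Lemma~\ref{lem:deriv}. Since it tends to $0$, this contradicts $\Psi>0$. So $b<b_*$, and on $[\rho,\infty)$ the function $-G$ is largest at $\rho$. Integrating Lemma~\ref{lem:deriv}, we obtain
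\[
\Psi\le-C\,G(b)\int_\rho^\infty\frac{d\rho'}{w_0(\rho')}\le-C\,\frac{G(b)}{w_0},
\]
which proves the claim.

\emph{Step 2: a positive Jacobi field.} We use the variable $s=\eps\sigma$. Differentiating $W''=W+bW^{-3}$ shows that $W'$ is a Jacobi field. The substitution $Y=W^2$ gives $\mathrm{f.p.}\int_0^\infty ds/(WW'^2)=G(b)/2$. By reduction of order,
\[
j(s)=-W'(s)\ \mathrm{f.p.}\!\int_0^s\frac{ds}{WW'^2}=W'(s)\int_s^\infty\frac{ds}{WW'^2}+\frac{|G(b)|}2\,W'(s)
\]
is a Jacobi field for $s>0$. By the first expression it extends to a smooth even function, with $j(0)=1/(1+b)$. In the second expression the first term is positive and bounded, uniformly for $b\in[0,b_*]$. Hence
\[
0<j\le C\big(1+|G(b)|W\big),\qquad j\ge c\,|G(b)|W\quad\text{for }|\sigma|\ge1 .
\]
The maximum of $u/j$ is attained at an endpoint. Therefore
\[
u\le C\,\frac{w+w_0/|G(b)|}{\min\{w(\sigma_-),w(\sigma_+)\}},
\]
and \eqref{eq:margin} concludes the proof.
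\end{proof}

\begin{rem}
As $\rho\to+\infty$, $b$ tends to $(1+H)/(1-H)$. This equals $b_*$ for $H\approx0.652$, where $G(b)$ tends to $0$. For this reason we cannot simply pass to a limit in the thin part.
\end{rem}

\section{Terminal leaves do not exist}\label{sec:thin}

We return to assumption \eqref{eq:star}.

\begin{pro}\label{pro:collar}
Let $\gamma_n\in\Gamma_n$ be primitive, and let $x_n,x_n'\in\wt S_n$ be points at which $d_{\gamma_n}$ tends to $0$.
\begin{enumerate}
\item For large $n$, if $x_n$ and $x_n'$ have the same image in $\hyp^3$, then $x_n=x_n'$.
\item If $\varphi_n$ is a Jacobi field on $S_n$ with $0<\varphi_n\le1$, then $\varphi_n(x_n)\to0$.
\end{enumerate}
\end{pro}
\begin{proof}
We drop the index $n$. By Proposition~\ref{pro:twist}, after a reflection, $\gamma$ is the time $\ell$ flow of the field $X$ of Section~\ref{sec:heli}, for some $k\in[0,1]$. Set $\eta=\ell w$. By \eqref{eq:disp} and the curvature bound, $\eta\asymp d_\gamma$ on the collar of $\gamma$. The constant $\eta_0$ defining the collar is chosen small in Steps 1 and 2, independently of $n$.

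\emph{Step 1: the collar is almost invariant.} Near a point $x$ of the collar, choose coordinates $(\tau,u,v)$ on a ball of fixed size in $\hyp^3$ such that $X/w(x)=\pd_\tau$. They have uniformly bounded distortion in every $C^j$, and $\gamma$ acts as the translation by $\eta(x)$ in $\tau$.

The points $x$ and $\gamma x$ are intrinsically close, so $X$ makes an angle $O(\eta)$ with $\wt S$. After rotating $(u,v)$, the sheet through $x$ is a graph $v=f(\tau,u)$. All derivatives of $f$ are bounded, and $f$ is periodic in $\tau$ with period $\eta(x)$.

By Rolle's theorem, a periodic function $h$ of period $\eta$ satisfies $\sup|h'|\le\eta\sup|h''|$. Iterating, $\pd_\tau f$ and all its derivatives are $O(\eta^m)$ for every $m$. The same holds for $\pd_\tau\varphi$, because the derivatives of $\varphi$ are bounded by Schauder estimates.

Take a geodesic of $\wt S$ orthogonal to the axis of $\gamma$ in $\wt S$, and let $x^\pm$ be the points where it leaves the collar. It is almost orthogonal to $X$, since $x$ and $\gamma x$ are equidistant from that axis. Every point of the collar is within $O(\eta)$ of a $\gamma$-translate of this geodesic. Let $A'$ be the $X$-invariant surface swept out by the segment $[x^-,x^+]$, and let $\bar\varphi$ be the invariant function on $A'$ which equals $\varphi$ on the segment. By the estimates above,
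\[
H_{A'}=H+O(\eta^m),\qquad K_{A'}\le-\eps^2/4,\qquad L_{A'}\bar\varphi=O(\eta^m).
\]

\emph{Step 2: comparison with a helicoidal $H$-surface.} Parameterize the profile of $A'$ by $[\sigma_-,\sigma_+]$ so that $w$ is minimal at $0$. Then
\[
\ell w_0\to0,\qquad w(\sigma_\pm)\asymp1/\ell,\qquad|\sigma_\pm|\to\infty .
\]
After a rotation, and possibly reversing $\sigma$, this profile has the same initial data as that of some $A=A(H,\rho)$.

By \eqref{eq:profile}, both profiles solve the same uniformly Lipschitz equation on the unit tangent bundle of $Q_k$, up to an error $O(\eta^m)$. Moreover $w''\ge\eps^2w/4$ on $A'$, so $\eta(\sigma')\le2e^{-\eps(\sigma-\sigma')/2}\eta(\sigma)$ for $0\le\sigma'\le\sigma$. By Gr\"onwall's inequality, the two solutions are at time $\sigma$ at distance at most
\[
C\int_0^\sigma e^{\lambda(\sigma-\sigma')}\eta(\sigma')^m\,d\sigma'\le C\eta(\sigma)^m,
\]
where $\lambda$ is the Lipschitz constant and $m\ge3$ is fixed with $m\eps/2\ge\lambda+1$. The same holds for $\sigma<0$.

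Therefore the collar is $O(\eta^3)$-close to $A$ in $C^1$. The coefficients of the Jacobi operator of an invariant surface are Lipschitz functions of its mean curvature and of the unit tangent vector to its profile. So
\begin{equation}\label{eq:approx}
L_A\bar\varphi=O(\eta^3).
\end{equation}

\emph{Step 3: $|\Psi|/\ell\to\infty$.} Otherwise, by \eqref{eq:tail}, the projections of $x^+$ and $x^-$ to $Q_k$ stay at bounded distance along a subsequence. Then some $\gamma$-translate of $x^-$ stays at bounded distance from $x^+$ in $\hyp^3$.

The injectivity radius of $S$ at $x^+$ is bounded from below. So is that of $M$, by Lemma~\ref{lem:sheets}. By the multiplicity one statement in Proposition~\ref{pro:thick}, the two points stay at bounded distance in $\wt S$. This is impossible, since they lie on opposite sides of the axis and their distance from it diverges.

\emph{Step 4: $\Psi$ is positive and the collar is embedded.} Consider the range $w(\sigma_0)\le w\le c/\ell$. By \eqref{eq:tail} and Step 2, the two halves of the collar are there graphs $\psi=\psi_\pm(w,t)$. An error $O(\eta^3)$ in distance is an error $O(\eta^3/w)=O(\ell)$ in angle. Hence, for suitable continuous determinations,
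\[
\psi_+-\psi_-=2\psi+O(\ell),
\]
where $\psi$ refers to the profile of $A$. At the lower end of the range this difference is positive, because $\psi(\sigma_0)\ge c/w_0$ and $\ell w_0\to0$. At the upper end it equals $\Psi+O(\ell)$.

If $\Psi/\ell\to-\infty$ along a subsequence, the difference takes both signs. The same is then true for the embedded leaves which approximate $S$, so they intersect themselves. This is absurd, hence
\begin{equation}\label{eq:open}
\Psi/\ell\to+\infty .
\end{equation}
Lemma~\ref{lem:angle} now gives $0<\psi_+-\psi_-<2\pi$ on the whole range, so the two halves are disjoint there. The points with $w\le w(\sigma_0)$ lie over the arc $|\sigma|\le2\sigma_0$. As $\sigma_0$ is small, the collar is there a single periodic graph as in Step 1. This proves (1).

\emph{Step 5: Jacobi fields are small.} On $A$ we have $L_A(w^3)\ge\eps^2w^3$, since $w''\ge\eps^2w$. By \eqref{eq:approx}, the function $u=\bar\varphi+C(\ell w)^3$ satisfies $L_Au\ge0$ for a suitable $C$. It is bounded at $\sigma_\pm$, so Proposition~\ref{pro:margin} yields
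\[
\bar\varphi\le C\,(\eta+\ell/\Psi).
\]
The gradient of $\varphi$ is bounded, so the same estimate holds for $\varphi(x_n)$. It tends to $0$ by \eqref{eq:open}, which proves (2).
\end{proof}

\begin{repA}
There exists a universal constant $\delta>0$ such that every $\delta$-flat weakly almost-Fuchsian manifold is CMC-foliated, with strictly stable leaves.
\end{repA}
\begin{proof}
The family $S_H$ is smooth across $H=0$. If the statement fails, Proposition~\ref{pro:terminal} provides sequences as in \eqref{eq:star}, after exchanging $\Omega_n^+$ and $\Omega_n^-$ if necessary. Along a subsequence, one of the following two cases occurs.

Suppose that $S_n$ is not embedded. Then two distinct points $x_n,x_n'\in\wt S_n$ have the same image. By Proposition~\ref{pro:thick}, the injectivity radius of $M_n$ at this image tends to $0$. By Lemma~\ref{lem:sheets}, there is a primitive $\gamma_n$ such that $d_{\gamma_n}$ tends to $0$ at both points. This contradicts Proposition~\ref{pro:collar}(1).

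Suppose that $S_n$ has a positive Jacobi field $\varphi_n$, with maximum $\varphi_n(x_n)=1$. By Lemma~\ref{lem:sheets} and Proposition~\ref{pro:collar}(2), $\inj_{M_n}(x_n)$ is bounded from below. Proposition~\ref{pro:thick} gives $a(x_n)\to0$. Hence $\Delta\varphi_n(x_n)=2(\eps_n^2-a(x_n)^2)>0$ for large $n$, which is impossible at a maximum.
\end{proof}

\section{Application I: small convex cores and short pants}\label{sec:appI}

\begin{proof}[Proof of Corollary~\ref{cor:small}]
Let $\delta<1$ be as in Theorem~\ref{thm:main}. Suppose that $M$ is not $\delta$-flat, so that $a(p)\ge\delta$ and $\inj_\Sigma(p)\ge\delta$ at some point $p$. We show that each of the three conditions fails when $\delta'$ is small in terms of $\delta$ alone.

(1) Pointed complete minimal immersions of the disc with $a\le1$ and $a(p)\ge\delta$ form a compact family up to isometry. None of them is planar near $p$. So the convex hull of the intrinsic disc of radius $\delta/10$ around $p$ contains a ball of radius $c(\delta)$. This ball lies in $\ch(\Lambda)$. It also lies in the normal cylinder over the disc of radius $\delta$, which embeds in $M$ by (AF1). This bounds the volume of the convex core from below.

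(2) By Gauss--Bonnet, $4\pi(g-1)-\Area(\Sigma)=\int_\Sigma a^2$. The function $a$ is uniformly Lipschitz by Lemma~\ref{lem:curv}, so the integral is at least $c\delta^4$.

(3) Since $-2\le K\le-1$, the conformal hyperbolic metric $g_0$ satisfies $g_0/2\le g_\Sigma\le g_0$. So the Hopf differential $q$ satisfies $a/2\le|q|_{g_0}\le1$, and the injectivity radius of $g_0$ at $p$ is at least $\delta$. Suppose there is a sequence of such surfaces with pants decompositions whose lengths tend to $0$. Then $(\Sigma,g_0,p)$ subconverges to the thrice-punctured sphere, and $q$ to a non-zero bounded holomorphic quadratic differential on it. A bounded differential has at most simple poles at the punctures. But a non-zero quadratic differential on the sphere has at least four poles, counted with multiplicity. This contradiction concludes the proof.
\end{proof}

\section{Application II: beyond the almost-Fuchsian space}\label{sec:appII}

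\begin{lem}\label{lem:open}
Being CMC-foliated with strictly stable leaves is an open condition on quasi-Fuchsian manifolds.
\end{lem}
\begin{proof}
Nearby quasi-Fuchsian structures are given by metrics which are $C^\infty$-close on the compact region filled by the leaves with $|H|\le(1+H_1)/2$. By the implicit function theorem, the leaves with $|H|\le H_1$ persist as a smooth family of embedded strictly stable surfaces. Proposition~\ref{pro:terminal}, applied on both sides, concludes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:beyond}]
Choose a hyperbolic metric $g_0$ on $F$ satisfying condition (3) of Corollary~\ref{cor:small}, and a differential $q\ne0$. Let $M_{t_0}$ be the manifold with $\max a=1$ given by (AF3). It is $\delta$-flat, hence CMC-foliated with strictly stable leaves.

We now continue the family past $t_0$. The metric $e^{2u}g_0$ of the minimal surface solves the Gauss equation
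\[
\Delta_{g_0}u=e^{2u}+t^2|q|^2_{g_0}e^{-2u}-1 .
\]
Its linearization $e^{2u}L$ is invertible at $t_0$, so the solution extends to $t$ slightly larger than $t_0$. Differentiating in $t$ gives $L\dot u=2a^2/t$, hence $\dot u<0$ by strict stability. Thus $a=t|q|_{g_0}e^{-2u}$ increases, and $\max a>1$ for $t>t_0$.

For $t$ close to $t_0$ the holonomy is still quasi-Fuchsian, and the quotient $M_t$ is CMC-foliated with strictly stable leaves by Lemma~\ref{lem:open}. By the maximum principle, the minimal leaf is its only closed minimal surface. So $M_t$ is not weakly almost-Fuchsian. The minimal leaf varies continuously with the manifold, so both conclusions hold on a neighbourhood of $M_t$.
\end{proof}

\end{document}
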